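\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\coh}{\mathrm H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}

\begin{document}

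\title[Euler class groups and Chow groups of singular algebras]{Euler class groups and Chow groups of singular algebras beyond the critical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler class groups $\E^n(A)$ of a Noetherian $\QQ$-algebra $A$ of dimension $d\leq 2n-2$, with no regularity assumption. We prove that $\E^n(A)$ is the colimit of the motivic stable cohomotopy groups of the smooth algebras mapping to $A$. For an affine algebra over an algebraically closed field, we deduce that $\E^n(A)$ agrees with Fulton's Chow group after inverting $(d-n)!$, and we show that none of these primes can be omitted in general. In particular, $\E^{d-1}(A)\cong\CH^{d-1}(A)$ even when $A$ is singular. For an arbitrary Noetherian $\QQ$-algebra, $\E^n(A)$ is the sum of the Chow group and the cohomology of the real spectrum after inverting $(d-n+2)!$.
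\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall two known comparison theorems. Let $A$ be a commutative Noetherian ring of dimension $d$. The Euler class group $\E^n(A)$ of Nori and Bhatwadekar--Sridharan is generated by ideals $I$ of height $n$, equipped with $n$ generators of $I/I^2$. If $2n\geq d+3$, the class of such a pair vanishes exactly when these generators lift to generators of $I$ \cite[Theorem 4.2]{BS02}. The first theorem says that, for a reduced affine algebra over an algebraically closed field, $\E^d(A)$ is the Chow group of zero cycles. This goes back to Murthy \cite{Mur} in the smooth case. In general it is due to Krishna \cite{Kri}, who uses the Levine--Weibel Chow group. The second theorem, due to Asok--Fasel \cite{AF}, identifies $\E^n(A)$ with a motivic cohomotopy group when $A$ is smooth and $d\leq 2n-2$.

In response to a question of Das, Pawar--Sarwar \cite{PS} used \cite{AF} and \cite{ABH} to go one step below the top codimension. They proved that $\E^{d-1}(A)\cong\CH^{d-1}(A)$ for $A$ smooth of dimension $d\geq4$ over an algebraically closed field of characteristic $0$. In the top codimension there are also computations for smooth real varieties \cite{BS99}, and a Riemann--Roch theorem for weak Euler class groups \cite{DM}. These results leave the following question open.

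\begin{question}
How is $\E^n(A)$ related to the Chow group when $n<d-1$, or when $n<d$ and $A$ is singular?
\end{question}

The proof in \cite{AF} uses homotopy invariance of Euler class groups, which fails for singular rings \cite[Example 6.4]{BS98}. In this paper we answer the question in characteristic $0$, in the whole range $d\leq 2n-2$. We use Fulton's Chow group \cite{Ful}
$$\CH^n(A)=\varinjlim_{B\to A}\CH^n(\Spec B),$$
where $B$ runs over the smooth algebras mapping to $A$. For smooth $A$ it is the usual Chow group. Throughout, $n\geq3$.

\begin{theorem}(Theorem \ref{thm:closed} and Proposition \ref{prop:sharp})
({\it Algebraically closed base field})
Let $A$ be any affine algebra of dimension $d$ over an algebraically closed field of characteristic $0$, and let $n\leq d\leq 2n-2$.
\begin{enumerate}
\item The cycle map $\psi:\E^n(A)\to\CH^n(A)$ becomes an isomorphism after inverting $(d-n)!$.
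\item In particular, $\psi:\E^{d-1}(A)\to\CH^{d-1}(A)$ is an isomorphism for $d\geq4$.
\end{enumerate}
Conversely, for each prime $\ell\leq d-n$ not dividing $n$, there is a smooth complex affine algebra of dimension $d$ for which $\psi\otimes\Z_{(\ell)}$ is not surjective.
\end{theorem}

For more general rings the real spectrum $\Sper A$ also contributes.

\begin{theorem}\label{intro:general}(Theorem \ref{thm:general} and Corollary \ref{cor:RR})
({\it Noetherian $\QQ$-algebras})
Let $A$ be a Noetherian $\QQ$-algebra of dimension $d$, and let $n\leq d\leq 2n-2$. There is a natural map
$$\E^n(A)\longrightarrow\CH^n(A)\oplus\coh^n(\Sper A,\Z)$$
which becomes an isomorphism after inverting $(d-n+2)!$. Consequently
$$\E^n(A)\otimes\QQ\;\cong\;K_0(A)_{\QQ}^{(n)}\oplus\coh^n(\Sper A,\QQ),$$
where $K_0(A)_{\QQ}^{(n)}$ is the Adams eigenspace of weight $n$.
\end{theorem}

Both theorems rest on the following integral description. Let $\pi^{2n,n}$ denote motivic stable cohomotopy.

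\begin{theorem}\label{intro:structure}(Theorem \ref{thm:structure})
Let $A$ be a Noetherian algebra of dimension $d\leq2n-2$ over a field $k$ of characteristic $0$. Then
$$\E^n(A)\;\cong\;\varinjlim_{B\to A}\pi^{2n,n}(\Spec B),$$
where $B$ runs over the smooth $k$-algebras mapping to $A$.
\end{theorem}

\begin{remark}
We add three comments.
\begin{enumerate}
\item By Theorem \ref{intro:structure}, $\E^n$ is a functor for \emph{all} homomorphisms between Noetherian $\QQ$-algebras of dimension at most $2n-2$.
\item The algebras $B$ have unbounded dimension. Hence the theorem of Asok--Fasel does not apply to them, and neither do the usual vanishing theorems.
\item We do not treat positive characteristic, which is where Das posed his question \cite[Question 1.6]{PS}. We also do not claim that the constant in Theorem \ref{intro:general} is optimal.
\end{enumerate}
\end{remark}

Section \ref{sec:van} shows that, near the image of $\Spec A$, a smooth scheme has the cohomological vanishing properties of a scheme of dimension $d$. The proofs adapt the effacement argument of Quillen and Gabber \cite{CHK} and Chow's method of generic projections; see \cite{Lev06,Schr} for related moving lemmas. Section \ref{sec:euler} shows that Euler classes over $A$ are invariant under those homotopies which are defined over a smooth algebra. The use of an even quadric and its orthogonal group to study generators of ideals is due to Fasel \cite{Fas} and Asok--Fasel \cite{AF}. The idea of extending invariants from smooth algebras comes from \cite{Ful}, and is central in \cite{EM}.

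\section{Preliminaries}

\noindent{\bf Conventions:} The field $k$ has characteristic $0$, and $A$ is a Noetherian $k$-algebra of finite dimension $d$. Cohomology of schemes is Nisnevich cohomology unless marked otherwise. A set of negative dimension is empty. We write $E_n(R)$ for the group of elementary matrices.

\subsection{Motivic homotopy theory}\label{sub:mot}

We refer to \cite{Mor} for the foundations. The cohomology with supports of a strictly $\A^1$-invariant sheaf $M$ on a smooth scheme $U$ is computed by the Gersten complex (\cite{CHK}, \cite[Chapter 5]{Mor}). Thus every class in $\coh^i_Z(U,M)$ comes from a closed subset of $Z$ of pure codimension $i$ in $U$. In particular this group is zero if $Z$ has codimension $>i$.

Let $\one$ be the motivic sphere spectrum and $\coh\Z$ the motivic cohomology spectrum. We put $\pi^{2n,n}(Y)=\one^{2n,n}(Y)$, and recall that $\coh\Z^{2n,n}(Y)=\CH^n(Y)$. A motivic spectrum is \emph{$c$-connective} if its homotopy sheaves of simplicial degree $<c$ vanish in all weights. Let
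$$Q=\Big\{(x,y,z)\in\A^n\times\A^n\times\A^1\;\Big|\;\sum x_iy_i=z(1-z)\Big\},\qquad v_0=(0,0,1).$$

\begin{proposition}\label{prop:Q}
\begin{enumerate}
\item {\rm(\cite{ADF})} The complement of $\{x=0,\,z=0\}$ in $Q$ is $\A^1$-contractible. Hence $x$ induces an $\A^1$-weak equivalence $\theta:Q\to\A^n/(\A^n\setminus0)=S^{2n,n}$.
\item {\rm(\cite[Theorem 4.2.2]{AHW})} If $Y$ is smooth and affine, then $[Y,Q]_{\A^1}$ is the quotient of $Q(Y)$ by chains of homotopies $Y\times\A^1\to Q$.
\item The fiber of $S^{2n,n}\to\Omega^\infty\Sigma^{2n,n}\one$ is $(2n-2)$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (3)]
By \cite[Theorem 1]{ABH}, for $m\geq2$ the fiber of $S^{2m,m}\to\Omega^{2,1}S^{2m+2,m+1}$ is weakly $S^{4m-1,2m}$-cellular, hence $(2m-2)$-connected. The functor $\Omega^{2r,r}$ lowers connectivity by at most $r$. Take $m=n+r$ and pass to the colimit over $r\geq0$.
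\end{proof}

Let $f_r\one$ be the slice tower, with layers $s_r\one$. Let $G_{t,r}=\mathrm{Ext}^{t,2r}_{MU_*MU}(MU_*,MU_*)$.

\begin{proposition}\label{prop:slice}
\begin{enumerate}
\item {\rm(\cite[Theorem 8.7]{Lev14})} We have $s_0\one=\coh\Z$ and $s_r\one=\bigoplus_t\Sigma^{2r-t,r}\coh G_{t,r}$.
\item For $r>0$ the group $G_{t,r}$ is finite, and its $\ell$-primary part is zero unless $1\leq t\leq r/(\ell-1)$.
\item {\rm(\cite[Theorem 7.3]{Lev13})} Suppose $k$ has finite cohomological dimension. Fix integers $r,e$ and a bidegree. For $r'\gg r$, the map $f_{r'}\one\to f_r\one$ is zero on the stalks of the homotopy sheaf of that bidegree, at all points of all smooth schemes of dimension $\leq e$.
\end{enumerate}
\end{proposition}

Part (2) is classical. The bound on $t$ is visible in the normalized cobar complex, since the augmentation ideal of $BP_*BP$ begins in degree $2(\ell-1)$.

Recall Morel's splitting $\one[\frac12]=\one^+\times\one^-$. Over $k=\QQ$, real realization identifies the minus part of the motivic stable category with the topological stable category with $2$ inverted \cite{Bac}. Let $\coh^-$ be the smash product of $\one^-$ with the topological Eilenberg--MacLane spectrum of $\Z$. Then $(\coh^-)^{2n,n}(Y)=\coh^n(Y(\R),\Z[\frac12])$.

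\begin{lemma}\label{lem:conn}
Let $k=\QQ$ and let $\ell$ be an odd prime. The fiber of $\one_{(\ell)}\to\coh\Z_{(\ell)}\times\coh^-_{(\ell)}$ is $(\ell-2)$-connective.
\end{lemma}

\begin{proof}
The first positive $\ell$-local stable stem lies in degree $2\ell-3$. So the minus part of the fiber is $(2\ell-3)$-connective.

Over $\QQ(\sqrt{-1})$ the plus part becomes $f_1\one_{(\ell)}$. A summand $\Sigma^{2r-t,r}\coh G_{t,r}$ is $(r-t)$-connective, and $r-t\geq(\ell-2)t\geq\ell-2$ if its $\ell$-primary part is nonzero. By Proposition \ref{prop:slice}(3), $f_1\one_{(\ell)}$ is therefore $(\ell-2)$-connective. This descends to $\QQ$, because restriction followed by transfer is multiplication by $2$ on the plus part.
\end{proof}

\subsection{Smooth models}

\begin{definition}
A \emph{model} of $A$ is a smooth affine $k$-scheme $Y$ with a $k$-morphism $\Spec A\to Y$. A \emph{refinement} of $Y$ is a morphism of models $Y'\to Y$ which is smooth. For a contravariant functor $F$ on smooth schemes, put
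$$F(A)=\varinjlim_Y F(Y),$$
the colimit being taken over all models and all morphisms between them.
\end{definition}

Models have finite products. So for abelian groups the colimit may be computed on underlying sets. This defines $\CH^n(A)$, $\pi^{2n,n}(A)$ and, for $F=[-,Q]_{\A^1}$, a set which we denote by $\mathcal Q(A)$. By Jouanolou's trick, $\CH^n(A)$ is the group of \cite{Ful}. It does not depend on $k$, since smooth $k$-algebras are filtered colimits of smooth $\QQ$-algebras and Chow groups commute with these colimits.

Suppose an open subset $U=\bigcup Y_{f_i}$ of a model contains the image of $\Spec A$. Then $\{\sum f_ig_i=1\}\subset Y\times\A^N$ gives a refinement which maps into $U$. We may therefore always shrink a model around this image.

\begin{lemma}\label{lem:crit}
Let $F\to G$ be a natural transformation. Suppose that for every model $Y$:
\begin{enumerate}
\item each element of $G(Y)$ lifts to $F$ on some refinement;
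\item any two elements of $F(Y)$ with the same image in $G(Y)$ agree on some refinement.
\end{enumerate}
Then $F(A)\to G(A)$ is bijective.
\end{lemma}

\begin{proof}
Send $g\in G(Y)$ to the class in $F(A)$ of a lift on a refinement. Lifts on $Y'$ and $Y''$ give the same class, by (2) applied to $Y'\times_YY''$. Refinements pull back along any morphism of models. So we obtain a map $G(A)\to F(A)$, and it is the required inverse.
\end{proof}

\section{Some vanishing results}\label{sec:van}

In this section we prove two vanishing results on models. The first replaces the bound on the Nisnevich cohomological dimension. The second replaces Artin vanishing for motivic cohomology.

\begin{proposition}\label{prop:move}
Let $U$ be a smooth quasi-affine $k$-scheme, $f:\Spec A\to U$ a morphism, and $M$ a strictly $\A^1$-invariant sheaf. If $i>d$, then every $\alpha\in\coh^i(U,M)$ vanishes on an open subset containing the image of $f$.
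\end{proposition}

\begin{proof}
We may assume that $U$ is connected of dimension $e\geq i$, and locally closed in an affine space. Let $Z$ be a support of $\alpha$ of codimension $i$, and $\overline Z$ its closure in the affine space. Suppose that $f^{-1}(Z)$ has dimension $c\geq0$. It is enough to find a support $Z'$ with $\dim f^{-1}(Z')<c$. Indeed, by \S\ref{sub:mot} we can then shrink $Z'$ to codimension $i$ and repeat.

Let $\Lambda\cong\A^N$ be the space of maps $\varphi=(p,q)$ to $\A^{e-1}\times\A^1$ given by polynomials of degree $\leq2$. For general $\varphi$, the map $p$ is finite on $\overline Z$, because its leading forms have no common zero on the part of $\overline Z$ at infinity. Call a geometric point $y$ of $U$ \emph{bad} for $\varphi$ if there is $z\in\overline Z$ with $p(y)=p(z)$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $z\notin Z$;
\item[(b)] $z\in Z$, and $\varphi|_U$ fails to be \'etale at $y$ or at $z$;
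\item[(c)] $\varphi(z)=\varphi(z')$ for some $z'\neq z$ in $\overline Z\cup\{y\}$.
\end{enumerate}

\noindent{\bf Step 1:} \emph{If $\varphi\in\Lambda(k)$ and $p$ is finite on $\overline Z$, then $\alpha$ has a support consisting of bad points.}

Remove from $\A^{e-1}$ the images of $\overline Z\setminus Z$, of the points of $Z$ where $\varphi|_U$ is not \'etale, and of the support of $\mathrm{coker}(\mathcal O_{\A^e}\to\varphi_*\mathcal O_{\overline Z})$. This leaves an open set $V$. The scheme $Z_V=\overline Z\cap p^{-1}(V)$ lies in $U$ and is finite over $V$, and $\varphi$ embeds it in $\A^1_V$.

Let $U_0$ be the \'etale locus of $\varphi$ in $U\cap p^{-1}(V)$. Then $Z_V$ is open in $U_0\cap\varphi^{-1}\varphi(Z_V)$, being a section of an \'etale map. Delete the rest of this preimage from $U_0$, and call the result $U_1$. By Nisnevich excision,
$$\coh^i_{Z_V}(U_1,M)\cong\coh^i_{\varphi(Z_V)}(\A^1_V,M).$$
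Since $\varphi(Z_V)$ is finite over $V$, the map from the last group to $\coh^i_{p(Z_V)\times\A^1}(\A^1_V,M)$ is zero (\cite{CHK}, \cite[Lemma 4.1]{Lev13}). Put $W=U\cap p^{-1}p(\overline Z)$. The class in $\coh^i_W(U,M)$ defined by $\alpha$ thus vanishes on $U_1$. Hence $\alpha$ is supported on $Z'=W\setminus U_1$, all of whose points are bad.

\smallskip
\noindent{\bf Step 2:} \emph{The set of $\varphi$ for which a given $y$ is bad has codimension $\geq i$ in $\Lambda$ if $y\notin Z$, and codimension $\geq1$ if $y\in Z$.}

Polynomials of degree $\leq2$ take independent values at three distinct points. They also take independently a $1$-jet at one point and a value at another. First let $z\neq y$. The equation $p(y)=p(z)$ imposes $e-1$ conditions, while $z$ has $e-i$ parameters. In case (a) it has at least one parameter fewer. In case (b), and in case (c) with $z'=y$, there is one more condition. In case (c) with $z'\neq y$ there are $e$ more conditions and $e-i$ more parameters. So each case has codimension $\geq i$. If $z=y$, then $y\in Z$, and the only new possibility is that $\varphi$ is not \'etale at $y$. This has codimension $1$.

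\smallskip
\noindent{\bf Step 3:} \emph{Choice of $\varphi$.}

For a constructible set $T\subset\A^N_A$, let $\delta(T)$ be the maximum of
$$\dim A/\mathfrak p+\mathrm{trdeg}\,\big(k(\tau)/k(\mathfrak p)\big)$$
over $\tau\in T$, where $\mathfrak p$ is the image of $\tau$. Only finitely many points attain this maximum. Indeed, if $\tau$ does so with transcendence degree $m$, then $\mathfrak p$ is minimal in the constructible set $\{\mathfrak q\mid\dim T_{\mathfrak q}\geq m\}$, and $\tau$ is a generic point of $T_{\mathfrak p}$. Hence, for all but finitely many $\lambda\in k$, setting a coordinate equal to $\lambda$ lowers $\delta$.

Apply this to the set $T$ of pairs $(\mathfrak p,\varphi)$ such that $f(\mathfrak p)$ is bad for $\varphi$. By Step 2,
$$\delta(T)\leq\max(d+N-i,\;c+N-1)=c+N-1.$$
Choosing the $N$ coordinates in turn, we find $\varphi\in\Lambda(k)$ with $p$ finite on $\overline Z$ and with $\dim A/\mathfrak p\leq c-1$ whenever $f(\mathfrak p)$ is bad. Step 1 now gives the required $Z'$.
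\end{proof}

\begin{corollary}\label{cor:obs}
Let $\mathcal E\to\mathcal B$ be a map of $\A^1$-simply connected spaces with $d$-connected fiber $\cF$. Then $[-,\mathcal E]_{\A^1}\to[-,\mathcal B]_{\A^1}$ is bijective on $A$. In particular, $\theta:\mathcal Q(A)\to\pi^{2n,n}(A)$ is bijective if $d\leq2n-2$.
\end{corollary}

\begin{proof}
The Moore--Postnikov tower \cite[Appendix B]{Mor} consists of principal fibrations $\mathcal E_i\to\mathcal E_{i-1}$ with fibers $K(\pi_i^{\A^1}\cF,i)$, for $i>d$. Let $U$ be an open subset of a model $Y$ containing the image of $\Spec A$. The obstruction to lifting $U\to\mathcal E_{i-1}$ lies in $\coh^{i+1}(U,\pi_i^{\A^1}\cF)$, and two lifts differ by a class in $\coh^i(U,\pi_i^{\A^1}\cF)$. By Proposition \ref{prop:move}, we can kill any such class by shrinking $U$. Only finitely many steps are needed, since $[U,\mathcal E]_{\A^1}=[U,\mathcal E_i]_{\A^1}$ for $i\geq\dim Y$. So Lemma \ref{lem:crit} applies. The last assertion follows from Proposition \ref{prop:Q}.
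\end{proof}

For the rest of this section $k$ is algebraically closed, $\ell$ is a prime, and $X$ is a closed subscheme of dimension $\leq d$ of a smooth affine scheme $Y$. A \emph{neighborhood} is an affine \'etale $Y$-scheme $Y'$ with a section over $X$. Let $\cH^m$ be the sheaf associated with $\coh^m_{\et}(-,\Z/\ell)$. We use the following theorems.
\begin{itemize}
\item (Artin, \cite[XIV, 3.1]{SGA4}) If $j$ is an affine morphism of varieties and a constructible sheaf $F$ has support of dimension $\leq s$, then $R^bj_*F$ has support of dimension $\leq s-b$.
\item (Gabber, \cite{Gab}) For a bounded complex $F$ of torsion sheaves, $\varinjlim_{Y'}\coh^*_{\et}(Y',F)=\coh^*_{\et}(X,F|_X)$.
\end{itemize}
For a finite correspondence $\Gamma$ from $Y$ to $Y$, let $p_1,p_2$ be the projections of its support. Put $\Gamma(T)=p_1p_2^{-1}(T)$.

\begin{lemma}\label{lem:chow}
Suppose $Y$ is connected of dimension $e$, and let finitely many closed subsets $T\subset Y$ be given. There is a finite correspondence $\Gamma$, with both projections finite, such that:
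\begin{enumerate}
\item $\Gamma$ acts by $\pm1$ on $\coh^i(Y,\cH^m)$ for all $i$ and all $m>0$;
\item $\dim\big(X\cap\Gamma(T)\big)\leq d+\dim T-e$ for each given $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:Y\to\A^e$ be a general linear projection. It is finite, flat and generically \'etale. Write the cycle of $Y\times_{\A^e}Y$ as $\Delta+R$. This correspondence factors through $\A^e$, and $\coh^i(\A^e,\cH^m)=\coh^i(\Spec k,\cH^m)=0$. So $R$ acts by $-1$.

A point of $R$ is either a pair of distinct points with the same image, or a diagonal point where $\pi$ ramifies. As $\pi$ is general, the pairs of the first kind in $X\times T$ form a set of dimension $\leq d+\dim T-e$. Moreover $\pi$ is \'etale at some point of each component of $X\cap T$. Therefore
$$\dim\big(X\cap R(T)\big)\leq\max\big(d+\dim T-e,\;\dim(X\cap T)-1\big).$$
Also $\dim R(T)\leq\dim T$. Repeat with $R(T)$ in place of $T$, and let $\Gamma$ be the composite of the first $d+1$ correspondences so obtained.
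\end{proof}

\begin{theorem}\label{thm:hens}
Let $Y'$ run over the neighborhoods of $X$.
\begin{enumerate}
\item $\varinjlim\coh^i(Y',\cH^m)=0$ for all $i\geq0$ and $m>d$.
\item For every finite abelian group $G$, the motivic cohomology $\varinjlim\coh^a(Y',G(q))$ is zero if $q\geq d$ and $a>d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) After replacing $Y$, we may assume that $Y$ is connected of dimension $e$ and that the given class $\alpha$ lies in $\coh^i(Y,\cH^m)$. It comes from some $\alpha_Z\in\coh^i_Z(Y,\cH^m)$ with $Z$ of pure codimension $i$. By the Bloch--Ogus resolution \cite{CHK}, $\alpha_Z$ is given by \'etale classes of degree $m-i$ at the generic points of $Z$. Choose a nowhere dense closed subset $D\subset Z$ such that $Z^\circ=Z\setminus D$ is smooth and affine and these classes extend to
$$\beta\in\coh^{m-i}_{\et}(Z^\circ,\Z/\ell)=\coh^{m+i}_{\et,Z^\circ}(Y\setminus D,\Z/\ell)=\coh^{m+i}_{\et}(Y,\cF).$$
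Here $\cF=Rj_*\Z/\ell\,[-2i]$, and $j:Z^\circ\to Y$ is the inclusion. By Artin's theorem, $R^bj_*\Z/\ell$ is supported on a closed set $T_b$ of dimension $\leq e-i-b$. Choose $\Gamma$ as in Lemma \ref{lem:chow} for these sets. Then $Z_1=\Gamma(Z)$ has codimension $\geq i$, and $D_1=\Gamma(D)$ has codimension $\geq i+1$.

The correspondence gives classes
$$\Gamma^*\alpha_Z\in\coh^i_{Z_1}(Y,\cH^m),\qquad\Gamma^*\beta\in\coh^{m+i}_{\et,Z_1\setminus D_1}(Y\setminus D_1,\Z/\ell).$$
For supports of codimension $\geq i$, the Bloch--Ogus spectral sequence has an edge map from $\coh^{m+i}_{\et}$ to $\coh^i(-,\cH^m)$. It commutes with correspondences, since \'etale cohomology is represented by a complex of sheaves with transfers \cite{MVW}. It sends $\beta$ to the restriction of $\alpha_Z$. Hence it sends $\Gamma^*\beta$ to the restriction of $\Gamma^*\alpha_Z$ to $Y\setminus D_1$.

On \'etale cohomology, $\Gamma^*$ is pullback along $p_2$ followed by the trace along $p_1$. Thus $\Gamma^*\beta$ is the image of
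$$p_2^*\beta\in\coh^{m+i}_{\et}(Y,\;p_{1*}p_2^*\cF)$$
under a map which commutes with restriction to neighborhoods. The cohomology sheaf of $(p_{1*}p_2^*\cF)|_X$ in degree $2i+b$ is supported on $X\cap\Gamma(T_b)$. This is an affine scheme of dimension $\leq d-i-b$. By Artin's theorem, the complex therefore has no cohomology on $X$ in degrees $>d+i$. Since $m>d$, Gabber's theorem shows that $p_2^*\beta$ vanishes on some neighborhood $Y'$.

Consequently $\Gamma^*\alpha_Z$ vanishes on $Y'$ outside the preimage of $D_1$. That preimage has codimension $>i$, so $\Gamma^*\alpha_Z$ vanishes on $Y'$. Hence so does $\alpha=\pm\Gamma^*\alpha$.

(2) We may assume that $G=\Z/\ell$. By the Beilinson--Lichtenbaum theorem \cite{Voe}, the cone of the map from $\Z/\ell(q)$ to its \'etale version has the cohomology sheaves $\cH^m$ with $m>q$. By (1) and Gabber's theorem, the colimit is therefore $\coh^a_{\et}(X,\Z/\ell)$. This is zero, because $X$ is affine and $a>d$.
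\end{proof}

\section{Euler class group and stable cohomotopy}\label{sec:euler}

In this section we prove Theorem \ref{intro:structure}. We assume that $n\geq3$ and $d\leq2n-2$.

\subsection{Oriented ideals}

\begin{definition}(\cite[Section 4]{BS02}, \cite{AF})
An \emph{oriented ideal} is a pair $(I,\omega)$, where $\omega:(A/I)^n\to I/I^2$ is a surjection. Take the free abelian group on the oriented ideals of height $n$ with $\Spec A/I$ connected, where $\omega$ is taken modulo $E_n(A/I)$. Any oriented ideal of height $n$ defines an element of this group, namely the sum of its connected components. The unit ideal defines $0$. The group $\E^n(A)$ is the quotient by those pairs for which $\omega$ lifts to a surjection $A^n\to I$.
\end{definition}

Let $(I,\omega)$ be an oriented ideal of any height, and let $a\in I^{\oplus n}$ lift $\omega$. By Nakayama's lemma, $V(I)$ is an open and closed subscheme of $V(a)$. So $(a)=I\cap K$ for a unique $K$ with $I+K=A$, and $a$ gives an orientation $\omega_K$ of $K$. We call $(K,\omega_K)$ a \emph{residual} of $(I,\omega)$ if $K$ has height $n$ or $K=A$. If $I$ has height $n$ or $I=A$, then
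\begin{equation}\label{eq:res}
(I,\omega)+(K,\omega_K)=0\quad\text{in }\E^n(A).
\end{equation}
A point $v=(x,y,z)\in Q(A)$ defines the ideal $I_v=(x,z)$, with the orientation $\omega_v$ given by $x$. Every oriented ideal arises in this way: take $x=a$, and let $z$ lift the idempotent generator of $I/(a)$.

\begin{lemma}\label{lem:res}
Let $v=(x,y,z)\in Q(A)$, let $N\geq2$, and let $J$ be an ideal of height $\geq n$. There is $\mu\in A^n$ such that $a=x+z^N\mu$ defines a residual of $(I_v,\omega_v)$ comaximal with $J$. Consequently, every element of $\E^n(A)$ is the class of a single oriented ideal.
\end{lemma}

\begin{proof}
For any $\mu$ we have $V(K)=V(a)\setminus V(z)$. By prime avoidance, choose $\mu_1,\dots,\mu_n$ in turn so that $a_i$ avoids those minimal primes of $(a_1,\dots,a_{i-1})$ and of $J+(a_1,\dots,a_{i-1})$ which do not contain $z$. Then $K$ has height $n$ or equals $A$. Also $K+J=A$, because $\dim A/J<n$. By \eqref{eq:res}, applied once or twice, both a generator and its negative can be represented by ideals comaximal with any given $J$. The last assertion follows.
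\end{proof}

\subsection{Invariance of Euler classes}

The following approximation lemma takes the place of homotopy invariance.

\begin{lemma}\label{lem:approx}
Let $v=(x,y,z)$ and $v'=(x',y',z)$ be points of $Q(A)$ with the same last coordinate. Suppose that $x'=\eta x$ for some $\eta\in E_n(A_{z(1-z)})$. Then $v$ and $v'$ have residuals with the same class in $\E^n(A)$.
\end{lemma}

\begin{proof}
Write $\eta$ as a product of $m$ elementary matrices $e_{ij}\big(c\,z^{-r}(1-z)^{-r}\big)$, with various $c\in A$. Put $N=rm+2$. Replace $(1-z)^{-1}$ in each factor by $1+z+\dots+z^{N-1}$, to obtain $\eta_1\in E_n(A_z)$. The entries of $z^{rm}\eta_1$ come from $A$, and those of $z^{rm}(\eta_1-\eta)$ come from $z^NA_{1-z}$.

Choose $a=x+z^N\mu$ defining a residual $K$. Over $A_{z(1-z)}$, the vector
$$\eta_1a-x'=(\eta_1-\eta)x+z^N\eta_1\mu$$
comes from $z^2A^n_{1-z}$. Hence $z^{-2}(\eta_1a-x')\in A_z^n$ extends to some $\nu\in A^n$. The vector $a'=x'+z^2\nu$ lifts $\omega_{v'}$ and equals $\eta_1a$ over $A_z$. Its complementary ideal $K'$ satisfies
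$$A/K'=A_z/(a')=A_z/(a)=A/K.$$
So $K'=K$, and the two orientations differ by the image of $\eta_1$ in $E_n(A/K)$.
\end{proof}

\begin{lemma}\label{lem:well}
All residuals of an oriented ideal $(I,\omega)$ have the same class in $\E^n(A)$.
\end{lemma}

\begin{proof}
Let $a,a'$ be lifts of $\omega$ defining residuals $K,K'$. Over $A_{1+I}$, the ideal $I=(a)$ lies in the Jacobson radical, and $a'=Ma$ with $M\equiv1$ modulo $I$. We can write $(\det M)^{-1}=\prod_i(1+c_ia_i)$. For $j\neq i$, the matrix
$$1+c_i\,e_j(a_ie_j-a_je_i)^{T}$$
fixes $a$, is congruent to $1$ modulo $I$, and has determinant $1+c_ia_i$. Multiplying $M$ on the right by these matrices, we may assume that $\det M=1$. Then $M$ is elementary, by Gaussian elimination.

Choose $w\in(1+I)\cap K\cap K'$ such that $a'\in E_n(A_w)a$. The element $w(1-w)$ lies in both $(a)$ and $(a')$, and we have $K=(a,w)$ and $K'=(a',w)$. So $(K,\omega_K)$ and $(K',\omega_{K'})$ come from points $(a,b,w)$ and $(a',b',w)$ of $Q(A)$. Lemma \ref{lem:approx} and \eqref{eq:res} show that they have the same class.
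\end{proof}

For $v\in Q(A)$ we may therefore define $\varepsilon(v)\in\E^n(A)$ as the negative of the class of any residual. By \eqref{eq:res}, $\varepsilon(v_0)=0$, and $\varepsilon(v)=(I_v,\omega_v)$ if $I_v$ has height $n$.

\begin{proposition}\label{prop:eps}
The natural map $Q(A)\to\mathcal Q(A)$, $v\mapsto[v]$, is surjective, and $\varepsilon$ factors through it.
\end{proposition}

\begin{proof}
Surjectivity follows from Proposition \ref{prop:Q}(2). The equation of $Q$ can be written as $(1-2z)^2+4\sum x_iy_i=1$, so the split group $G=\mathrm{SO}_{2n+1}$ acts on $Q$. Its elementary subgroup is generated by the following transformations, where $i\neq j$:
\begin{enumerate}
\item $x_i\mapsto x_i+\lambda x_j$, \quad $y_j\mapsto y_j-\lambda y_i$;
\item $y_i\mapsto y_i+\lambda x_j$, \quad $y_j\mapsto y_j-\lambda x_i$;
\item $x_i\mapsto x_i+\lambda y_j$, \quad $x_j\mapsto x_j-\lambda y_i$;
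\item $z\mapsto z+\lambda x_i$, \quad $y_i\mapsto y_i+\lambda(1-2z)-\lambda^2x_i$.
\end{enumerate}
Indeed, the remaining root subgroups are conjugates of (4) by products of (2) and (3).

Transformations (1), (2) and (4) preserve $I_v$, and change $\omega_v$ at most by an elementary matrix. So they preserve $\varepsilon$. For (3), put $\sigma=\lambda(y_je_i-y_ie_j)$. Then
$$x+\sigma=\Big(1+\frac{\sigma\,y^T}{z(1-z)}\Big)x.$$
Here $y^T\sigma=0$, and $\sigma$ has a zero entry because $n\geq3$. A matrix of this form is elementary \cite[Chapter VI, \S1]{Lam}. So (3) preserves $\varepsilon$, by Lemma \ref{lem:approx}.

It remains to show that, for a model $Y=\Spec B$, the two ends of a homotopy $h\in Q(B[t])$ lie in the same orbit of the elementary subgroup. This is known (compare \cite{Fas}), and we recall the argument. The map $G\to Q$ is a Zariski locally trivial $\mathrm{SO}_{2n}$-torsor, and such torsors over $B[t]$ are extended from $B$ \cite[\S\S3.1, 3.3]{AHW}. Applying this to $h^*G$ gives $g\in G(B[t])$ with $g(0)=1$ and $h(t)=g(t)h(0)$. Since $B$ is smooth and $G$ is split simple of rank $\geq2$, such a $g$ is elementary \cite[Theorem 1.3]{Sta}.
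\end{proof}

\subsection{The comparison with stable cohomotopy}

Let $Y=\Spec B$ be smooth, let $x\in B^n$, and let $Z=V(I)$ be an open and closed subscheme of $V(x)$. By excision, $x$ gives a map
$$Y_+\to Y/(Y\setminus Z)\to\A^n/(\A^n\setminus0).$$
Denote its class by $\langle x,Z\rangle\in\pi^{2n,n}(Y)$. It is compatible with pullback and additive in $Z$. It is zero if $Z=V(x)$, since the map then factors through $\A^n$. It does not change if $x$ is multiplied by an elementary matrix. Nor does it change if $x$ is replaced by $x'\equiv x$ modulo $I^2$, as the homotopy $x+t(x'-x)$ shows.

\begin{lemma}\label{lem:s}
The class $\langle I_v,\omega_v\rangle:=\theta[v]\in\pi^{2n,n}(A)$ depends only on $(I_v,\omega_v)$. It is invariant under elementary changes of $\omega_v$, additive for comaximal ideals, and zero if $\omega_v$ lifts to a surjection. Hence it defines a homomorphism $s:\E^n(A)\to\pi^{2n,n}(A)$.
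\end{lemma}

\begin{proof}
Each relation has to be lifted to a model. The projection $x:Q\to\A^n$ is smooth. So points $v_1,\dots,v_r\in Q(A)$ with the same $x$ define a model $Q\times_{\A^n}\dots\times_{\A^n}Q$. On it, the functions $z_1,\dots,z_r$ restrict to idempotents on $V(x)$, and they cut $V(x)$ into $2^r$ open and closed pieces. Delete the pieces which miss the image of $\Spec A$. Then every Boolean relation among the subschemes $V(I_{v_i})$ of $V(x)$ already holds on the model. Hence $\theta[v]$ depends only on $x$ and $V(I_v)$, is additive in $V(I_v)$, and vanishes if $I_v=(x)$.

Now let $x'\equiv x$ modulo $I_v^2$. The entries of $x'-x$ are quadratic forms in $x,z$ with coefficients in $A$. Use these coefficients as the extra coordinates of a model $Q\times\A^N$. On this model $x'$ lifts to a vector congruent to $x$ modulo $(x,z)^2$, so it gives the same class. An elementary matrix over $A/I_v$ lifts to such a model in the same way.
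\end{proof}

\begin{theorem}\label{thm:structure}
The map $s:\E^n(A)\to\pi^{2n,n}(A)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:obs}, $\theta:\mathcal Q(A)\to\pi^{2n,n}(A)$ is bijective. If $(K,\omega_K)$ is a residual of $v$, then Lemma \ref{lem:s} gives $\theta[v]+\langle K,\omega_K\rangle=0$. So $s(\varepsilon(v))=\theta[v]$, and $s$ is surjective.

Suppose that $s(\xi)=0$. By Lemma \ref{lem:res}, $\xi=\varepsilon(v)$ for some $v$. Then $\theta[v]=0=\theta[v_0]$, so $[v]=[v_0]$. Proposition \ref{prop:eps} gives $\xi=\varepsilon(v_0)=0$.
\end{proof}

\section{Comparison of Euler class group and Chow group}

Let $\psi:\E^n(A)\to\CH^n(A)$ be the composite of $s$ with the map induced by $\one\to\coh\Z$. If $A$ is smooth, then $\psi(I,\omega)$ is the fundamental cycle of $V(I)$. So $\psi$ extends the map studied in \cite{PS}. In this section $3\leq n\leq d\leq2n-2$.

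\subsection{Affine algebras over an algebraically closed field}

\begin{theorem}\label{thm:closed}
Let $k$ be algebraically closed and $A$ of finite type over $k$. Then $\psi$ becomes an isomorphism after inverting $(d-n)!$.
\end{theorem}

\begin{proof}
Fix a prime $\ell>d-n$ and localize all groups at $\ell$. By Theorem \ref{thm:structure}, it suffices to verify the conditions of Lemma \ref{lem:crit} for $\pi^{2n,n}\to\CH^n$. The fiber of $\one\to\coh\Z$ is $f_1\one$. So we must show that every class
$$\alpha\in(f_1\one)^{a,n}(Y),\qquad a\in\{2n,2n+1\},$$
vanishes on a refinement of the model $Y$. Replacing $Y$ by $Y\times\A^N$, we may assume that $X=\Spec A$ is closed in $Y$. Put $e=\dim Y$. Neighborhoods of $X$ are then refinements of dimension $\leq e$.

\smallskip
\noindent{\bf Step 1:} By Proposition \ref{prop:slice}, for $r\geq1$ we have
$$(s_r\one)^{a,n}(Y')=\bigoplus_t\coh^{a+2r-t}\big(Y',G_{t,r}(n+r)\big),$$
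and only terms with $1\leq t\leq r/(\ell-1)$ occur. Such a term has weight $n+r\geq n+\ell-1\geq d$ and degree $a+2r-t>d$. By Theorem \ref{thm:hens}(2), each of its elements vanishes on a smaller neighborhood. Hence, for every $r$, the class $\alpha$ lifts to $(f_r\one)^{a,n}(Y')$ on some neighborhood $Y'$.

\smallskip
\noindent{\bf Step 2:} The descent spectral sequence gives $(f_r\one)^{a,n}(Y')$ a filtration with $e+1$ steps. It involves homotopy sheaves of only finitely many bidegrees, independent of $r$ and $Y'$. By Proposition \ref{prop:slice}(3), choose $1=r_0<r_1<\dots<r_{e+1}$ such that each map $f_{r_{i+1}}\one\to f_{r_i}\one$ is zero on these sheaves over all smooth schemes of dimension $\leq e$. Each of these maps raises the filtration by one. Therefore
$$(f_{r_{e+1}}\one)^{a,n}(Y')\to(f_1\one)^{a,n}(Y')$$
is zero for every neighborhood $Y'$. Taking $r=r_{e+1}$ in Step 1 completes the proof.
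\end{proof}

\begin{corollary}
Let $A$ be an affine algebra of dimension $d\geq4$ over an algebraically closed field of characteristic $0$.
\begin{enumerate}
\item The map $\psi:\E^{d-1}(A)\to\CH^{d-1}(A)$ is an isomorphism.
\item Let $d\geq5$ and let $I$ have height $d-1$. A surjection $\omega:(A/I)^{d-1}\to I/I^2$ lifts to a surjection $A^{d-1}\to I$ if and only if $\psi(I,\omega)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the case $n=d-1$ of the theorem. Part (2) follows from (1) and \cite[Theorem 4.2]{BS02}.
\end{proof}

We now show that the set of primes in Theorem \ref{thm:closed} is optimal as a function of $d-n$. The degeneration below is Koll\'ar's \cite{Kol}. Steenrod operations on such hypersurface complements were used in \cite{AFH}.

\begin{proposition}\label{prop:sharp}
Let $\ell\leq d-n$ be a prime not dividing $n$, and put $D=\ell\cdot d!$. Let $X$ be the complement in $\PP^d_{\mathbb C}$ of a very general hypersurface $H$ of degree $D^{d-1}$. Then $\psi\otimes\Z_{(\ell)}$ is not surjective for $X$.
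\end{proposition}

\begin{proof}
General forms of degree $D$ define a finite birational map from $\PP^{d-1}$ onto a hypersurface $H_0\subset\PP^d$ of degree $D^{d-1}$. Its fibers have at most $d$ points. Indeed, identifying $d+1$ distinct points imposes $d^2$ conditions, while the points have $d^2-1$ parameters. So an irreducible curve $C\subset H_0$ is covered with degree $r\leq d$ by a curve $C'$, and $r\deg C=D\deg C'$. Hence $\ell$ divides $\deg C$. By specialization the same holds for curves in $H$. By taking linear sections it holds for all subvarieties of $H$ of positive dimension.

Let $h$ be the hyperplane class. Since $d-(n+\ell-1)\geq1$, the localization sequence shows that $h^{n+\ell-1}\neq0$ in $\CH^{n+\ell-1}(X)/\ell$. Thus the first Steenrod power $P^1(h^n)=nh^{n+\ell-1}$ is nonzero. On the other hand, every class in the image of $\psi$ is pulled back from $Q$, and $\CH^{n+\ell-1}(Q)=0$. So $P^1$ vanishes on this image, which therefore contains no prime-to-$\ell$ multiple of $h^n$.
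\end{proof}

For instance, $\E^{d-2}\to\CH^{d-2}$ need not be surjective for smooth complex affine varieties of odd dimension $d\geq7$.

\subsection{Noetherian $\QQ$-algebras}

We now take $k=\QQ$. Let $X_i$ run over the spectra of the finitely generated subalgebras of $A$. Recall that $\coh^n(\Sper A,\Z)=\varinjlim\coh^n(X_i(\R),\Z)$; see \cite{Sche}.

\begin{lemma}\label{lem:real}
The map $\varinjlim_Y\coh^n(Y(\R),\Z)\to\coh^n(\Sper A,\Z)$, where $Y$ runs over the models, is an isomorphism.
\end{lemma}

\begin{proof}
Let $X_i$ be closed in a smooth affine scheme $Y$. Choose an open semialgebraic set $\Omega\subset Y(\R)$, defined over $\QQ$, which deformation retracts onto $X_i(\R)$. Its complement is a finite union of sets $S=\{f_1\geq0,\dots,f_r\geq0\}$. Each $S$ misses $X_i(\R)$. So the Positivstellensatz gives an identity
$$1+\sum_jg_ju_j^2=0$$
in $\mathcal O(X_i)$, where the $g_j$ are products of the $f$'s. (See \cite{BCR} for these facts.) With the $u_j$ as variables, this equation defines a smooth affine $Y$-scheme which has a section over $X_i$ and has no real point above $S$. The fiber product of these schemes over $Y$ is a refinement $Y'$ with $Y'(\R)$ mapping into $\Omega$.

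It follows that every class on $X_i(\R)$ extends to $Y'(\R)$, and that every class on $Y(\R)$ which is zero on $X_i(\R)$ is zero on $Y'(\R)$. Taking $Y=\A^N$ proves surjectivity. For injectivity, a class on a model which dies on $\Sper A$ already dies on some $X_i(\R)$. We can make $X_i$ closed by multiplying the model by an affine space.
\end{proof}

\begin{theorem}\label{thm:general}
For every Noetherian $\QQ$-algebra $A$ of dimension $d$, the map
$$\E^n(A)\to\CH^n(A)\oplus\coh^n(\Sper A,\Z),$$
given by $\psi$ and real realization, becomes an isomorphism after inverting $(d-n+2)!$.
\end{theorem}

\begin{proof}
Let $\ell>d-n+2$ be a prime; it is odd. By Lemma \ref{lem:conn}, the fiber of
$$\Omega^\infty\Sigma^{2n,n}\one_{(\ell)}\to\Omega^\infty\Sigma^{2n,n}\big(\coh\Z_{(\ell)}\times\coh^-_{(\ell)}\big)$$
is $(n+\ell-3)$-connected, and $n+\ell-3\geq d$. Now combine Corollary \ref{cor:obs}, Theorem \ref{thm:structure} and Lemma \ref{lem:real}.
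\end{proof}

\begin{corollary}\label{cor:RR}
We have $\E^n(A)\otimes\QQ\cong K_0(A)^{(n)}_{\QQ}\oplus\coh^n(\Sper A,\QQ)$.
\end{corollary}

\begin{proof}
The Grothendieck group of $A$ is the colimit of $K_0(Y)$ over the models. Indeed, idempotent matrices form a smooth affine scheme, and the isomorphisms between two vector bundles on $Y$ form a smooth affine $Y$-scheme. For smooth $Y$, the Chern character identifies the Adams decomposition of $K_0(Y)_{\QQ}$ with $\bigoplus_i\CH^i(Y)_{\QQ}$. Hence $\CH^n(A)_{\QQ}\cong K_0(A)^{(n)}_{\QQ}$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{remark}
The corollary measures the failure of homotopy invariance mentioned in the introduction. If $n\leq d\leq2n-3$, it applies to $A[t]$ as well as to $A$. The cohomology of the real spectrum is homotopy invariant, so
$$\E^n(A[t])\otimes\QQ\;\cong\;\big(\E^n(A)\otimes\QQ\big)\oplus NK_0(A)^{(n)}_{\QQ}.$$
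\end{remark}

\end{document}
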